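\documentclass[reqno,11pt]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,array,hyperref}

\newcommand{\alt}{\operatorname{Alt}}
\newcommand{\Aut}{\operatorname{Aut}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Generation by a $\pi$-subgroup and a $\pi'$-subgroup]{A short proof that finite groups are generated \\ by a $\pi$-subgroup and a $\pi'$-subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Breuer and Guralnick showed that, for each set of primes $\pi$, every finite group is generated by an intravariant $\pi$-subgroup and an intravariant $\pi'$-subgroup. We give a simpler proof. One calculation in the Weyl group handles the groups of Lie type, the sporadic groups need only their lists of maximal subgroups, and the reduction to simple groups rests on a single lemma.
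\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

A subgroup of a group $G$ is \emph{intravariant} if its $G$-conjugacy class is invariant under $\Aut(G)$. Sylow subgroups and characteristic subgroups have this property. For a set of primes $\pi$, write $\pi'$ for the set of all other primes.

Our purpose is to give a short proof of the following theorem of Breuer and Guralnick \cite{BG}, which grew out of a question of Haran.

\begin{thm}\label{t:main}
For every finite group $G$ and every set of primes $\pi$, there are an intravariant $\pi$-subgroup $P$ and an intravariant $\pi'$-subgroup $R$ of $G$ with $G=\langle P,R\rangle$.
\end{thm}

This follows earlier work of Aschbacher and Guralnick \cite{AG} and of Suzuki \cite{Su} on generation by two solvable subgroups. It has the following profinite counterpart, due to Haran and Lubotzky (see \cite{BG}).

\begin{cor}\label{c:free}
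Let $F(\pi)$ and $F(\pi')$ be the free pro-$\pi$ and free pro-$\pi'$ groups of countably infinite rank. Their free profinite product is a free profinite group.
\end{cor}

As in \cite{BG}, the proof of Theorem \ref{t:main} consists of a lifting argument and a statement about simple groups, which we also prove anew.

\begin{thm}\label{t:simple}
Each finite nonabelian simple group $L$ has a prime divisor $r$ with the following property: for every prime $t$ dividing $|L|$, some Sylow $r$-subgroup and some Sylow $t$-subgroup together generate $L$.
\end{thm}

Burness and Guralnick \cite{BuG} later showed that $r=2$ always works, by a longer argument that builds on \cite{BG} and uses fixed point ratios and machine computation. Our proof differs from that of \cite{BG} in four places.

\begin{enumerate}
\item For groups of Lie type, \cite{BG} treats separately the groups of rank at most $2$, the orthogonal groups of plus type, the other classical groups and the exceptional groups. The last case depends on the fixed point ratio bounds of Lawther, Liebeck and Seitz \cite{LLS}. We give one argument, using only basic properties of a $BN$-pair.
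\item For sporadic groups, \cite{BG} computes with permutation characters in \textsf{GAP}. We choose $r$ so that a Sylow $r$-subgroup has at most three maximal overgroups. No characters or machine calculations are then needed.
\item For alternating groups we take $r=3$ instead of $r=2$. One construction covers all degrees, with no small cases left to check.
\item The passage to arbitrary groups uses one lemma about minimal supplements. It needs neither components nor the Feit--Thompson theorem.
\end{enumerate}

Like the original proof, ours depends on the classification of finite simple groups and on the published lists of maximal subgroups of the sporadic groups. No result of \cite{BG} or \cite{BuG} is assumed. Borrowed ideas are credited where they occur.

Section \ref{s:simple} contains the proof of Theorem \ref{t:simple}, and Section \ref{s:lift} the lifting lemma. Theorem \ref{t:main} and Corollary \ref{c:free} are deduced in Sections \ref{s:main} and \ref{s:free}.

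\section{Simple Groups}\label{s:simple}

\begin{prop}\label{p:alt}
Let $n\ge5$ and let $t\le n$ be prime. Then $\alt_n$ is generated by a $3$-subgroup and a $t$-subgroup.
\end{prop}

\begin{proof}
Put $b=t$ if $t$ is odd and $b=4$ if $t=2$, and write $n=kb+m$ with $0\le m<b$. For $1\le i\le k$, let $\Omega_i=\{(i-1)b+1,\dots,ib\}$ and let $T_i\le\alt(\Omega_i)$ be a regular subgroup, cyclic if $t$ is odd and a four-group if $t=2$. Then $T=T_1\times\dots\times T_k$ is a $t$-group.

We connect the orbits of $T$ by disjoint triples. First take $\{ib-1,ib,ib+1\}$ for $1\le i<k$. These use at most one point of $\Omega_k$. Next split the $m$ fixed points of $T$ into pairs and at most one singleton, and complete each part to a triple with unused points of $\Omega_k$. There is room, since this requires at most $\max\{2,m\}\le b-1$ points. (If $n=b$, just take the triple $\{1,2,3\}$.) Let $R$ be the $3$-group generated by the $3$-cycles on these triples. Then $H=\langle R,T\rangle$ is transitive.

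Suppose that $H$ preserves a partition into blocks of size $d>1$. For a prime $q$, a $q$-subgroup of $H$ that moves fewer than $qd$ points must fix every block. So each of our $3$-cycles fixes every block, and its support lies in one block. Hence $d\ge3$. As $b<3t$, each $T_i$ also fixes every block, and transitivity gives $d=n$. Thus $H$ is primitive. By Jordan's theorem \cite[13.3]{Wie}, a primitive group containing a $3$-cycle contains $\alt_n$.
\end{proof}

The next observation is known; see \cite[Lemma 8.4]{GM} and \cite[\S2]{BG}.

\begin{lem}\label{l:two}
Let $L$ be a simple group, let $1\ne T\le L$, and let $M_1$ and $M_2$ be proper subgroups of $L$. Then some conjugate of $T$ lies in neither $M_1$ nor $M_2$.
\end{lem}

\begin{proof}
Suppose not, and let $K$ be generated by the conjugates of $T$ that are not contained in $M_2$. Then $1\ne K\le M_1$, and $M_2$ normalizes $K$. Every conjugate of $T$ lies in $K$ or in $M_2$, and so normalizes $K$. These conjugates generate $L$, so $K$ is normal in $L$, a contradiction.
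\end{proof}

Working with a subgroup that has few maximal overgroups is a familiar strategy, used for instance in \cite{GK}. We apply it to the sporadic groups, among which we count the Tits group ${}^2F_4(2)'$. For their maximal subgroups see \cite{Atlas} and \cite[Chapter 5]{Wil}, and \cite{DLP} for the Monster.

For each such group $L$, Table \ref{tab:one} or Table \ref{tab:two} gives a prime $r$ and extracts from these lists all conjugacy classes of maximal subgroups $M$ of index prime to $r$. The entries of Table \ref{tab:one} also appear in \cite{BBGT}. The last column of Table \ref{tab:two} is the order of the normalizer in $M$ of a Sylow $r$-subgroup $R$ of $M$. It is read off from the structure of $M$, and it is the same for all $M$ in a given row.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.15}
\[
\begin{array}{lll|lll|lll}
L&r&M&L&r&M&L&r&M\\ \hline
M_{11}&11&L_2(11)&J_4&43&43{:}14&Ly&67&67{:}22\\
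M_{22}&11&L_2(11)&Co_2&23&M_{23}&HN&19&U_3(8){:}3\\
M_{23}&23&23{:}11&Co_3&23&M_{23}&Fi_{24}'&29&29{:}14\\
J_1&19&19{:}6&He&17&S_4(4){:}2&\mathbb B&47&47{:}23\\
J_3&3&3^2.3^{1+2}{:}8&Ru&29&L_2(29)&\mathbb M&47&2.\mathbb B
\end{array}
\]
\caption{One class of maximal subgroups of index prime to $r$.}\label{tab:one}
\end{table}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.15}
\[
\begin{array}{llll}
L&r&M&|N_M(R)|\\ \hline
M_{12}&3&3^2{:}2S_4\ \text{(two classes)}&108\\
M_{24}&23&M_{23},\quad L_2(23)&23\cdot11\\
J_2&3&U_3(3),\quad 3.PGL_2(9)&216\\
HS&5&U_3(5){:}2\ \text{(two classes)}&2000\\
O'N&31&L_2(31)\ \text{(two classes)}&31\cdot15\\
Co_1&5&5^{1+2}{:}GL_2(5),\quad 5^3{:}(4\times A_5).2&10000\\
Fi_{23}&23&2^{11}.M_{23},\quad L_2(23)&23\cdot11\\
Th&19&U_3(8){:}6,\quad L_2(19){:}2&19\cdot18\\
{}^2F_4(2)'&2&2.[2^8].5.4,\quad 2^2.[2^8].S_3&2^{11}\\ \hline
McL&11&M_{11},\quad M_{22}\ \text{(two classes)}&11\cdot5\\
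Suz&2&2^{1+6}.U_4(2),\quad 2^{4+6}{:}3A_6,\quad 2^{2+8}{:}(A_5\times S_3)&2^{13}\cdot3\\
Fi_{22}&13&{}^2F_4(2)',\quad O_7(3)\ \text{(two classes)}&13\cdot6
\end{array}
\]
\caption{Two or three classes of maximal subgroups of index prime to $r$.}\label{tab:two}
\end{table}

\begin{prop}\label{p:spor}
Theorem \ref{t:simple} holds for the sporadic groups and the Tits group, with $r$ as in the tables.
\end{prop}

\begin{proof}
Let $R$ be a Sylow $r$-subgroup of $L$, and choose representatives $M_i\ge R$ of the listed classes. Since $N_L(R)$ lies in some maximal subgroup, we may assume that it lies in one of the $M_i$. The orders $|N_{M_i}(R)|$ agree, so it lies in all of them. If $R\le M_i^g$, then Sylow's theorem in $M_i$ gives $g\in M_iN_L(R)=M_i$. So the $M_i$ are the only maximal subgroups containing $R$, and it suffices to find a Sylow $t$-subgroup lying in none of them.

Lemma \ref{l:two} provides one whenever at most two of the $M_i$ have index prime to $t$. This leaves only the last three rows of Table \ref{tab:two}, where
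\begin{align*}
|McL:M_{11}|&=2^3\cdot3^4\cdot5^2\cdot7, & |Suz:2^{1+6}.U_4(2)|&=3^3\cdot5\cdot7\cdot11\cdot13,\\
|Fi_{22}:{}^2F_4(2)'|&=2^6\cdot3^6\cdot7\cdot11, & |Fi_{22}:O_7(3)|&=2^8\cdot5\cdot11.
\end{align*}
In each of these groups, every prime divisor $t\ne r$ of $|L|$ divides one of the indices shown, so the lemma applies again. Finally, if $t=r$, then each $M_i$ contains only a proportion $1/|L:M_i|<1/3$ of the Sylow $r$-subgroups of $L$.
\end{proof}

Now let $L$ be a finite simple group of Lie type in characteristic $p$, other than the Tits group. We regard $Sp_4(2)'$, $G_2(2)'$ and ${}^2G_2(3)'$ as $L_2(9)$, $U_3(3)$ and $L_2(8)$. Then $L$ has a $BN$-pair with $B=UH$, where $U\trianglelefteq B$ is a Sylow $p$-subgroup of $L$ and $H=B\cap N\trianglelefteq N$. The Weyl group $W=N/H$ is an irreducible Coxeter group, with simple reflections $S$ and length function $\ell$. Write $J(w)\subseteq S$ for the set of letters in any reduced word for $w\in W$. We use the following standard facts; see \cite[Chapters 8 and 13]{Ca} and \cite[Chapter 5]{Hu}.

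\begin{enumerate}
\item[(a)] $L$ is the disjoint union of the cells $BwB$, and $BvB\cdot BwB=BvwB$ whenever $\ell(vw)=\ell(v)+\ell(w)$.
\item[(b)] If $J(w)=S$, then $BwB$ generates $L$.
\item[(c)] Let $s\in S$ have simple root $\alpha$ in the reflection representation of $W$. Then $\ell(ws)>\ell(w)$ if and only if $w\alpha$ is positive, and $s$ permutes the positive roots other than $\alpha$.
\end{enumerate}

The next statement is from \cite[\S2]{BG}. Our proof moves between cells by conjugating with simple reflections, a known device in the study of conjugacy classes and Bruhat cells and of automorphisms of buildings (compare \cite{EG,AB}). Its last paragraph proves the case that we need of a lemma of Tits \cite[1.6]{Se}.

\begin{prop}\label{p:lie}
With this notation, every nontrivial conjugacy class of $L$ contains an element $x$ such that $L=\langle U,x\rangle$.
\end{prop}

\begin{proof}
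Choose $x$ in the class, say $x\in BwB$, with $J=J(w)$ as large as possible. Since $L$ is simple, the class is not contained in $B$, so $J\ne\emptyset$.

Suppose that $J\ne S$. As $W$ is irreducible, some $s\in S\setminus J$ fails to commute with some member of $J$. Let $w=s_1\cdots s_k$ be a reduced word, and let $\alpha$ and $\alpha_i$ be the simple roots of $s$ and $s_i$. Then $s_i\alpha=\alpha+c_i\alpha_i$, where the $c_i$ are nonnegative and not all zero. Telescoping gives
\[
w\alpha=\alpha+\sum_{i=1}^k c_i\,s_1\cdots s_{i-1}\alpha_i .
\]
By (c), each root $s_1\cdots s_{i-1}\alpha_i$ is positive. So $w\alpha$ is a positive root other than $\alpha$, whence $sw\alpha$ is positive and $\ell(sws)>\ell(sw)$. Also $\ell(sw)>\ell(w)$, because $s\notin J$. Thus the word $ss_1\cdots s_ks$ is reduced, and $J(sws)=J\cup\{s\}$. By (a), the conjugate of $x$ by a representative of $s$ lies in $BsB\cdot BwB\cdot BsB=BswsB$. This contradicts the choice of $x$. So $J=S$, and $\langle B,x\rangle=L$ by (b).

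Since $B=UH$ and $H\le N$, we can write $x=unu'$ with $u,u'\in U$ and $n\in N$. Let
\[
K=\langle U^{n^i} : i\in\mathbb Z\rangle\le\langle U,n\rangle=\langle U,x\rangle .
\]
Both $U$ and $n$ normalize $K$. So does $H$, because $H$ normalizes $U$ and $n$ normalizes $H$. Hence $K$ is a nontrivial normal subgroup of $\langle B,n\rangle=L$, and $K=L$.
\end{proof}

Taking a class of elements of order $t$ gives Theorem \ref{t:simple} for these groups, with $r=p$. By the classification, Propositions \ref{p:alt}, \ref{p:spor} and \ref{p:lie} cover all nonabelian finite simple groups. Theorem \ref{t:simple} is proved.

\section{A Lifting Lemma}\label{s:lift}

The following lemma takes the place of the lifting results of \cite{BG}. The idea of passing to a minimal supplement is classical. We need the Schur--Zassenhaus theorem \cite[18.1]{As} only in its elementary form: a nilpotent normal Hall subgroup has a complement, and all its complements are conjugate.

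\begin{lem}\label{l:lift}
Let $A\le X$ be normal subgroups of a finite group $Y$ such that $X/A$ is a $\pi$-group. Let $P_0$ be an intravariant $\pi$-subgroup of $A$. Then there is a $\pi$-subgroup $P\ge P_0$ with $X=AP$ and $Y=AN_Y(P)$.
\end{lem}

\begin{proof}
Since $P_0$ is intravariant in $A$, the Frattini argument gives $Y=AN_Y(P_0)$. Choose $D\le N_Y(P_0)$ minimal subject to $Y=AD$. If $Q$ is a Sylow subgroup of $A\cap D$, then $D=(A\cap D)N_D(Q)$, so $Q\trianglelefteq D$ by minimality. Hence $A\cap D$ is nilpotent. Let $K$ be its Hall $\pi'$-subgroup.

Put $E=X\cap D$. Then $E\trianglelefteq D$, $X=AE$ and $E/(A\cap D)\cong X/A$. So $K$ is a nilpotent normal Hall $\pi'$-subgroup of $E$. Let $C$ be a complement to $K$ in $E$. All such complements are conjugate in $E=KC$, so $D=KN_D(C)$. As $K\le A$, minimality gives $C\trianglelefteq D$. Therefore $P=P_0C$ is a $\pi$-subgroup normalized by $D$, and $AP=AE=X$.
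\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:main}

We use induction on $|G|$. If $G$ is a $\pi$-group or a $\pi'$-group, take the subgroups $G$ and $1$. So assume that it is neither.

Suppose first that $G$ is characteristically simple. Then $G=L^k$, where $L$ is a nonabelian simple group whose order involves primes from both $\pi$ and $\pi'$. By symmetry, we may assume that the prime $r$ of Theorem \ref{t:simple} lies in $\pi$. Choose $t\in\pi'$ dividing $|L|$, and write $L=\langle P_1,R_1\rangle$ with $P_1$ a Sylow $r$-subgroup and $R_1$ a Sylow $t$-subgroup. The direct powers $P_1^k$ and $R_1^k$ generate $G$. They are Sylow subgroups of $G$, and hence intravariant.

Now suppose that $G$ has a characteristic subgroup $A$ with $1<A<G$. By induction,
\[
A=\langle P_0,R_0\rangle\quad\text{and}\quad G/A=\langle X/A,Z/A\rangle,
\]
where $P_0$ and $X/A$ are intravariant $\pi$-subgroups, and $R_0$ and $Z/A$ are intravariant $\pi'$-subgroups, of $A$ and $G/A$ respectively.

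Let $\Gamma=G\rtimes\Aut(G)$. A subgroup $V$ of $G$ is intravariant exactly when $\Gamma=GN_\Gamma(V)$. As $A$ is characteristic, $X$ is intravariant in $G$, so $\Gamma=GY$ with $Y=N_\Gamma(X)$. Lemma \ref{l:lift} gives a $\pi$-subgroup $P\ge P_0$ with $X=AP$ and $Y=AN_Y(P)$. Then $\Gamma=GN_Y(P)$, so $P$ is intravariant in $G$. In the same way, there is an intravariant $\pi'$-subgroup $R\ge R_0$ of $G$ with $Z=AR$. The group $\langle P,R\rangle$ contains $A$ and maps onto $G/A$, so it equals $G$. \qed

\section{Free Profinite Groups}\label{s:free}

We deduce Corollary \ref{c:free} by the method of \cite{BG}. Iwasawa's criterion \cite[\S3.5]{RZ} says that a countably based pro-$\pi$ group is free of countably infinite rank if and only if each of its embedding problems for finite $\pi$-groups has a surjective solution. We use it for $\pi$, for $\pi'$ and for the set of all primes.

The group $F=F(\pi)*F(\pi')$ is countably based. Let $A$ be a normal subgroup of a finite group $G$, and let $\varphi:F\to G/A$ be an epimorphism. Write $X/A$ and $Z/A$ for the images of $F(\pi)$ and $F(\pi')$. Apply Theorem \ref{t:main} to $A$, and then Lemma \ref{l:lift} inside $X$ and inside $Z$. This gives a $\pi$-subgroup $P$ and a $\pi'$-subgroup $R$ with $X=AP$, $Z=AR$ and $A\le\langle P,R\rangle$, so that $G=\langle P,R\rangle$. By the criterion, the restrictions of $\varphi$ lift to epimorphisms $F(\pi)\to P$ and $F(\pi')\to R$. Together these define an epimorphism $F\to G$ lifting $\varphi$. Hence $F$ is free. \qed

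\end{document}
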